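# Normalization Bounds and the Complexity of Type Inference in the Formal System λδ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guidi proved that the typed terms of λδ are strongly normalizing and that type inference is decidable. We make both theorems quantitative. The longest reduction from a typed term of size $n$ and order $r\ge1$ is a tower of $r+1$ exponentials with $\Theta(n)$ on top. For $r\ge2$, type inference at order $r$ is $(r-2)$-EXPSPACE-hard and belongs to $(r-1)$-EXPSPACE. The lower bound represents truth as the equality of two large normal forms. It also shows that simply typed conversion at order $s\ge3$ is $(s-3)$-EXPSPACE-hard, which roughly doubles the tower height given by Terui's theorem on boolean terms.

## 1. Introduction

The system λδ [Guidi 2009] is a λ-typed λ-calculus with abbreviations and type annotations. Its theory culminates in strong normalization and the decidability of type inference. The purpose of this paper is to determine how long normalization can take and how hard type inference is.

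The definitions are in Section 2 and the theorems are in Section 3. Section 4 states what remains open. Appendix A transfers the results to the simply typed calculus λ→ and to λP.

We write $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. The class $k$-EXPSPACE consists of the problems decidable in space $\exp_k(n^{O(1)})$, so 0-EXPSPACE is PSPACE. Hardness for these classes refers to polynomial-time many-one reductions.

### 1.1 Background and Motivations

- **The λδ family.** Guidi [2014; 2019] extends the applicability condition and strengthens normalization to a "big tree" theorem. These results are qualitative.

- **Lengths of reductions.** For ordinary β-reduction in λ→, Beckmann [2001] gives exact bounds, refining Schwichtenberg [1982]. In λδ we must also count the steps that unfold a single occurrence, discard an item or exchange two items.

- **Unbounded order.** Conversion in λ→ is not elementary [Statman 1979; Mairson 1992], and is in fact TOWER-complete [Nguyễn 2024]. Sokolov and Kuklev [2026] obtain TOWER-completeness for type checking in a pure type system with ranks as sorts.

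- **Fixed order.** The closest result is due to Terui [2012]. Evaluating a simply typed boolean term is $k$-EXPTIME-complete at order $2k+2$ and $k$-EXPSPACE-complete at order $2k+3$. To our knowledge, this is the best earlier lower bound for conversion at fixed order.

Terui's upper bounds show that computing a boolean gains only one exponential for every two orders. A type checker, however, must compare arbitrary terms. We show that such comparisons gain one exponential for every order.

### 1.2 Outline

The order of a term is the largest order of the arities occurring in it (Definition 3). Our main results are:

- at order $r\ge1$ and size $n$, the maximal length of a reduction is $\exp_{r+1}(\Theta(n))$: Theorem 4;
- at order $r\ge2$, conversion and type inference are $(r-2)$-EXPSPACE-hard: Theorems 6(1) and 7(3);
- at order $r\ge1$, both problems belong to $(r-1)$-EXPSPACE: Theorems 6(2) and 7(2).

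**The main idea.** We represent a truth value by two trees of the same shape, and read it as true when they are equal. Pairing trees gives conjunction, and substituting trees for leaves gives disjunction. Equality of words of a common length then becomes a predicate of order 2, however long the words are. All the orders above 2 remain available for iteration.

## 2. The Description of the Calculus

### 2.1 Language and Reduction

**Definition 1 (terms, environments and steps).** Terms are given by

$$T,U,V,W ::= {*h}\mid x\mid \lambda x{:}W.T\mid \delta x{=}V.T\mid T\,V\mid \langle W\rangle T\qquad(h\in\mathbb N).$$

An environment $E$ is a list of declarations $\lambda x{:}W$ and abbreviations $\delta x{=}V$. The following *steps* apply at any position:

| | redex | reductum | condition |
|---|---|---|---|
| β | $(\lambda x{:}W.T)\,V$ | $\delta x{=}V.T$ | |
| δ | $x$ | $V$ | $\delta x{=}V$ binds $x$, in the term or in $E$ |
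| ζ | $\delta x{=}V.T$ | $T$ | $x\notin \mathrm{FV}(T)$ |
| τ | $\langle W\rangle T$ | $T$ | |
| υ | $(\delta x{=}V.T)\,U$ | $\delta x{=}V.(T\,U)$ | |

*Conversion*, written $E\vdash T\Leftrightarrow U$, is the equivalence generated by the steps.

We use the variable convention and write application in the usual order. We omit the non-binding items of Guidi's environments, which play no role here.

Each step is a parallel step in Guidi's sense, and each of his parallel steps is a finite sequence of steps. So the two conversions coincide, and our length bounds also hold for sequences of non-identity parallel steps.

### 2.2 Type Assignment

Fix a function $g$ with $h<g(h)$. For the complexity upper bounds we assume that $g$ is computable in polynomial time.

**Definition 2 (native and static types).** The judgement $E\vdash T:U$ has the following rules.

- $*h:*g(h)$.
- $x:W$, if $x$ is bound by $\lambda x{:}W$ with $W$ typable, or by $\delta x{=}V$ with $V:W$. The premise is taken in the environment preceding that entry.
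- $\lambda x{:}W.T:\lambda x{:}W.U$, if $W$ is typable and $E,\lambda x{:}W\vdash T:U$. The same rule holds with $\delta x{=}W$ in place of $\lambda x{:}W$.
- $T\,V:(\lambda x{:}W.U)\,V$, if $T:\lambda x{:}W.U$ and $V:W$.
- $\langle W\rangle T:\langle V\rangle W$, if $T:W$ and $W:V$.
- $T:U'$, if $T:U$, $U\Leftrightarrow U'$ and $U'$ is typable.

For the *static type* we put $\mathrm{st}(*h)=*g(h)$. We put $\mathrm{st}(x)=W$ under $\lambda x{:}W$, and $\mathrm{st}(x)=\mathrm{st}(V)$ under $\delta x{=}V$. The other clauses are

$$\mathrm{st}(\lambda x{:}W.T)=\lambda x{:}W.\mathrm{st}(T),\qquad \mathrm{st}(\delta x{=}V.T)=\delta x{=}V.\mathrm{st}(T),$$
$$\mathrm{st}(T\,V)=\mathrm{st}(T)\,V,\qquad \mathrm{st}(\langle W\rangle T)=\mathrm{st}(T).$$

### 2.3 Arity and Order

An entry of $E$ is *relevant* to $T$ if it binds a free variable of $T$ or of a relevant entry. The *parts* of $(E,T)$ are the subterms of $T$ and of the relevant entries, each in its own environment. The *size* of $(E,T)$ is its number of syntax nodes.

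**Definition 3 (arity and order).** Arities are the simple types $A::=o\mid A\to A$, with

$$\mathrm{ord}(o)=0,\qquad \mathrm{ord}(A\to B)=\max(\mathrm{ord}(A)+1,\mathrm{ord}(B)).$$

They are assigned as follows.

- A sort has arity $o$. A variable has the arity of the term in its binder.
- If $W$ has arity $A$ and $T$ has arity $B$, then $\lambda x{:}W.T$ has arity $A\to B$ and $\delta x{=}W.T$ has arity $B$.
- If $T$ has arity $A\to B$ and $V$ has arity $A$, then $T\,V$ has arity $B$.
- If $W$ and $T$ have arity $A$, then so does $\langle W\rangle T$.

When $T$ has an arity, the *order* of $(E,T)$ is the largest order of the arity of a part. The problem $\mathrm{INF}_r$ asks whether a given $(E,T)$ of order at most $r$ is typable.

Only an abstraction creates an arrow. Hence the arities of a pair of size $n$ form a shared graph with at most $n$ arrows. In polynomial time we can compute this graph or find that there is no arity. Each arity has depth at most $n$ and tree size at most $2^{n+1}$.

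We use the following known results. The numbers in brackets refer to the theorems of [Guidi 2009].

**Theorem 1 (Guidi).**

1. *(confluence [3(3)])* Convertible terms have a common reduct.
2. *(generation [7])* The parts of a typable term are typable. If $U\,V$ is typable, then $U:\lambda y{:}W.X$ and $V:W$ for some $W,X$. If $\langle W\rangle U$ is typable, then $U:W$.
3. *(uniqueness [8(3)])* Any two types of a term are convertible.
4. *(type reduction [9(4)])* A reduct of a type of $T$ is a type of $T$.
5. *(arity [10(1)])* A typable term has an arity.
6. *(static type [12(1)])* A typable term $T$ has type $\mathrm{st}(T)$.

Our arities are Guidi's with every base arity replaced by $o$. Our static type is a τ-reduct of his, so Clause (6) also uses Clause (4).

### 2.4 Two Auxiliary Classes of Terms

**Definition 4 (plain terms).** *Plain terms* are simply typed terms built from variables, constants, applications and abstractions $\lambda x{:}W.M$. Sorts count as constants of type $o$. The label $W$ is any plain term and need not be related to the simple type of $x$. An omitted label is $*0$.

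Plain terms reduce by the ordinary rule $(\lambda x{:}W.M)\,N\to M[N/x]$, also inside labels. This reduction is confluent [Barendregt 1992]. The *rank* of a plain term is the largest order of the abstraction of a redex, or 0 if there is no redex.

**Definition 5 (simple terms).** Let $\iota$ be a variable of type $*0$. Read a simple type as a λδ-term by sending $o$ to $\iota$ and $A\to B$ to $\lambda y{:}A.B$, with $y$ fresh. Let $E_0$ declare

$$\iota:*0,\qquad f:o\to o\to o,\qquad a:o,\qquad b:o.$$

*Simple terms* are the λδ-terms built from variables, applications, abbreviations and abstractions over simple types that are simply typed in the usual sense. They are taken in $E_0$, extended by declarations of their other free variables. We omit their evident type labels.

## 3. The Quantitative Theory of λδ

### 3.1 Results on Plain Terms

Clause (1) below is the classical rank-lowering argument (see [Schwichtenberg 1982]). Clause (2) extends to terms with binders the PSPACE equality test for non-linear straight-line tree grammars [Busatto et al. 2008]. Terui [2012] also combines β-reduction with Krivine's machine.

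**Theorem 2 (main properties of plain terms).**

1. *(lowering the rank)* A plain term $M$ of rank at most $d+1$ has a reduct of rank at most $d$ and size at most $2^{|M|}$. This reduct is computable in exponential time.
2. *(rank two)* Conversion of plain terms of rank at most 2 is in PSPACE.

*Proof.* Clause (1). Let $\Phi$ commute with all constructors, with one exception: if $\Phi M=\lambda x{:}W.P$ has order $d+1$, put $\Phi(M\,N)=P[\Phi N/x]$. Then

$$|\Phi(MN)|\le\max\bigl(|\Phi M|\,|\Phi N|,\ |\Phi M|+|\Phi N|+1\bigr),$$

which gives the size and time bounds by induction.

We bound the rank by induction too. Suppose that $MN$ is a subterm and that $\Phi M$ is an abstraction. Either $M$ is itself an abstraction, or $M$ is an application that $\Phi$ contracted, and then its type is the codomain of a type of order $d+1$. In both cases its order is at most $d+1$. So an uncontracted redex has order at most $d$. A contraction substitutes a term of order at most $d$, so it creates only redexes of order at most $d$.

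Clause (2). We navigate the normal form of $M$ with the machine of Krivine [2007].

*The machine.* A state $(P,e,S)$ consists of a subterm occurrence $P$ of $M$, a map $e$ and a stack $S$ of closures. A closure is a pair $(Q,e')$ of a subterm occurrence and a map. The map $e$ sends each variable bound above $P$ to a closure or to a name. Constants and free variables count as names. The initial state is $(M,\emptyset,\emptyset)$, and the moves are:

- *push:* $(P\,Q,e,S)\mapsto(P,e,(Q,e){::}S)$;
- *pop:* $(\lambda x{:}W.P,e,c{::}S)\mapsto(P,e[x:=c],S)$;
- *jump:* $(x,e,S)\mapsto(Q,e',S)$ when $e(x)=(Q,e')$.

These moves perform weak head reduction on the term denoted by the state. That term normalizes by Clause (1), so the machine halts in one of two ways.

- It reaches a name with some closures on the stack. The *children* are these closures, each with an empty stack.
- It reaches $(\lambda x{:}W.P,e,\emptyset)$. The children are $(W,e,\emptyset)$ and $(P,e[x:=\alpha],\emptyset)$, for a fresh name $\alpha$.

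Run one machine on each input. Report a difference if they halt in different ways, at different names, or with stacks of different lengths. Otherwise guess a pair of corresponding children and continue, using the same fresh name on both sides. Some run reports a difference exactly when the normal forms differ. By Savitch's theorem [1970], it remains to store the states in polynomial space.

*First invariant.* An abstraction that pops has order at most 2, so every closure stored in a map has order at most 1. We argue by induction on the run. The stack is not empty, so the preceding move is a push, a pop or a jump.

- After a push, the abstraction belongs to a redex of $M$.
- After a pop, its type is the codomain of a type of order at most 2.
- After a jump, it has order at most 1.

*Second invariant.* If $e(x)=(Q,e')$ and $x$ has order 1, then $Q$ is the argument of an application whose function part contains the binder of $x$.

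Indeed, by the first invariant, the stack contains only closures of order 0 when a jump occurs. Passing to a child clears the stack. So only pushes and pops occur between the pushing of $(Q,e')$ and its binding to $x$. These moves descend inside the function part.

*The space bound.* Keep a list $\sigma_0,\dots,\sigma_t$ of states, ending with the current one. Represent a closure by the index of the state that pushed it. Thus each state refers only to smaller indexes.

Every move, including the passage to a child, appends the new state. When the move enters the closure of index $j$ with an empty stack, we first delete $\sigma_{j+1},\dots,\sigma_t$. This is safe, because the new state uses only the map of $\sigma_j$.

Number the subterm occurrences of $M$ in postorder, visiting each argument before its function. Each subterm in the list is either an immediate subterm of its predecessor, or is reached by a jump with a non-empty stack. In the second case the variable has order 1, and the second invariant applies. In both cases the number decreases.

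So the list has at most $|M|$ states, each holding $O(|M|)$ indexes and names. We choose as fresh name the least one absent from both lists and both inputs, so polynomially many names suffice. ∎

### 3.2 Results on Simple Terms

For a term $G$ with a distinguished variable $p$, let $G^0(X)=X$ and $G^{i+1}(X)=G[G^i(X)/p]$.

**Theorem 3 (main properties of simple terms).**

1. *(embedding)* A simple term of simple type $A$ has native type $A$ and arity $A$.
2. *(iteration)* Fix $A$ and $t\ge0$ with $\mathrm{ord}(A)+t\le r$. Let $G$ and $X$ be simple terms of type $A$ and order at most $r$, and let $p:A$. From these and $m$ in unary, we can build in polynomial time a simple term of order at most $r$ such that
$$\mathrm{It}_{t,m}(p.G,X)\Leftrightarrow G^{\exp_t(m)}(X).$$
For $t\ge1$ its size is $O(m+|G|+|X|)$.

*Proof.* Clause (1). Simple types are typable, by induction on the type. Now use induction on the term. For applications and abbreviations, apply the conversion rule with $(\lambda y{:}A.B)\,V\Leftrightarrow B$ and $\delta x{=}V.B\Leftrightarrow B$.

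Clause (2). For $t=0$ take
$$\delta p_0{=}X.\ \delta p_1{=}G[p_0/p]\cdots\delta p_m{=}G[p_{m-1}/p].\ p_m.$$

For $t\ge1$ put $A_0=A$ and $A_{i+1}=A_i\to A_i$. Define $H_i:A_i$ by $H_0=X$, $H_1=\lambda p.G$, and $H_i=\lambda uv.u(uv)$ for $i\ge2$. Take
$$\delta q_0{=}H_t.\ \delta q_1{=}(\lambda v.q_0(q_0v))\cdots\delta q_m{=}(\lambda v.q_{m-1}(q_{m-1}v)).\ q_m\,H_{t-1}\cdots H_0.$$

The order bound holds because $\mathrm{ord}(A_t)=\mathrm{ord}(A)+t$. The function $q_m$ applies $H_t$ exactly $2^m$ times. For $i\ge2$, applying $H_i$ to $H_{i-1}$ exactly $K$ times gives a function that applies $H_{i-1}$ exactly $2^K$ times. Descending from $i=t$ to $i=2$, we find that $H_1$ is applied $\exp_t(m)$ times to $X$. ∎

### 3.3 Results on Reduction

We use monotone functionals, following Gandy [1980] and van de Pol [1996]. To handle υ, we double a cost whenever it passes an argument.

**Theorem 4 (the length of reductions).** Let $r\ge1$.

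1. *(upper bound)* There is an absolute constant $c$ with the following property. If $(E,T)$ has an arity, size $n$ and order at most $r$, then every reduction of $T$ in $E$ has at most $\exp_{r+1}(cn)$ steps.
2. *(optimality)* For every $m\ge1$, some typed pair of order at most $r$ and size $O_r(m)$ has a reduction with at least $\exp_{r+1}(m)$ steps.

*Proof.* Clause (1). Prefix $T$ with the relevant abbreviations of $E$. This preserves the size and order bounds, and every reduction can be repeated under the prefix. So we may assume that all free variables of $T$ are declared.

*The domains.* In the full type hierarchy over $\mathbb N$ we define subsets $D_A$ with relations $\le$ and $<$. The set $D_o$ is $\mathbb N$ with its usual relations. The set $D_{A\to B}$ consists of the functions that map $D_A$ into $D_B$ and preserve both relations. Functions are compared pointwise on $D_A$.

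For $m\in\mathbb N$ define
$$d\oplus_o m=d+m,\qquad \nu_o d=d,\qquad 0_o=0,$$
$$(\varphi\oplus_{A\to B}m)(d)=\varphi(d)\oplus_B2m,\qquad \nu_{A\to B}\varphi=\nu_B(\varphi(0_A)),\qquad 0_{A\to B}(d)=0_B\oplus_B\nu_Ad.$$

A simultaneous induction on $A$ gives these facts.

- A strict inequality implies the weak one, and remains strict when composed with a weak one.
- The operation $\oplus$ maps $D_A\times\mathbb N$ into $D_A$, preserves both relations in each argument, and satisfies $d\oplus0=d$.
- We have $0_A\in D_A$, and $\nu_A$ preserves both relations.

*The interpretation.* Let $\rho$ send each variable into the domain of its arity. Put
$$\begin{aligned}
[\![*h]\!]\rho&=0,\qquad [\![x]\!]\rho=\rho(x),\qquad [\![U\,V]\!]\rho=[\![U]\!]\rho\,([\![V]\!]\rho),\\
[\![\langle W\rangle U]\!]\rho&=[\![U]\!]\rho\oplus(\nu[\![W]\!]\rho+1),\\
[\![\delta x{=}V.U]\!]\rho&=[\![U]\!]\rho[x:=[\![V]\!]\rho\oplus1]\ \oplus(\nu[\![V]\!]\rho+1),\\
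([\![\lambda x{:}W.U]\!]\rho)(d)&=[\![U]\!]\rho[x:=d\oplus1]\ \oplus(\nu d+\nu[\![W]\!]\rho+2).
\end{aligned}$$

By induction, each value lies in its domain and is weakly monotone in $\rho$. The summand $\nu d$ makes the last function strictly monotone.

Say that $\rho$ *fits* if $\rho(x)=[\![V]\!]\rho\oplus1$ for every abbreviation $\delta x{=}V$ in scope. Steps preserve arities. We claim that they strictly decrease the value under every fitting $\rho$. At the redex:

- β replaces the cost $\nu[\![V]\!]+\nu[\![W]\!]+2$ by $\nu[\![V]\!]+1$;
- δ replaces $[\![V]\!]\oplus1$ by $[\![V]\!]$;
- ζ and τ remove a positive cost;
- υ replaces $(\varphi\oplus m)(d)=\varphi(d)\oplus2m$ by $\varphi(d)\oplus m$, where $m\ge1$.

Every constructor propagates a strict decrease.

- In an application, use the pointwise order or the strict monotonicity of the function.
- In a label or a type annotation, use the strict monotonicity of $\nu$.
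- In the term $V$ of $\delta x{=}V$, use $\nu$ together with weak monotonicity in $\rho$.
- In the body of a binder or of an annotation, use the strict monotonicity of $\oplus$. The extended valuations still fit.

Hence every reduction has length at most $\nu[\![T]\!]\rho_0$, where $\rho_0$ sends each variable of arity $A$ to $0_A$.

*The estimate.* Read the defining clauses as building a simply typed expression for this number, performing the updates of $\rho$ by substitution. At first treat $\oplus_A$, $\nu_A$, $0_A$, $+$ and $1$ as single symbols. Each binary clause turns expressions of sizes $s_1$ and $s_2$ into one of size at most $16s_1s_2$. So the whole expression has size $2^{O(n)}$.

For $A=A_1\to\dots\to A_k\to o$, now expand
$$M\oplus_Am\ \text{ as }\ \lambda y_1\dots y_k.\,(\lambda z.\,M\,y_1\cdots y_k+\underbrace{z+\dots+z}_{2^k})\,m,$$
expand $\nu_AM$ as $M\,0_{A_1}\cdots0_{A_k}$, and expand $0_A$ recursively by its definition.

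Each expansion uses its operands once. It adds $2^{O(n)}$ nodes, because $k\le n$ and $A$ has tree size at most $2^{n+1}$. We obtain a closed plain term of type $o$ over the constants $0,1,+$, of size $2^{O(n)}$. Each of its abstractions has type $o\to o$ or a subexpression of an arity of a part. Its rank is therefore at most $r$.

By $r$ applications of Theorem 2(1), its normal form has size at most $\exp_r(2^{cn})=\exp_{r+1}(cn)$. This normal form is a sum of zeros and ones, so its value is at most its size.

Clause (2). Take $\delta z{=}a.\,\mathrm{It}_{r,m}(p.\,f\,p\,p,\ z)$ in $E_0$. By Theorem 3 it is typed and has the required size and order. By confluence, applied with $z$ regarded as declared, its body reduces to the complete binary tree of depth $\exp_r(m)$ with leaves $z$. Now unfold the $\exp_{r+1}(m)$ leaves one at a time. ∎

### 3.4 Results on Conversion

Put $\mathsf B=o\to o\to o$, $\mathsf L=\lambda xy.x$ and $\mathsf R=\lambda xy.y$. We need the types
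$$\mathsf S=\mathsf B\to\mathsf B\quad\text{(order 2)},\qquad \mathsf W=o\to o\to o\to o\quad\text{(order 1)}.$$

A *tree* is a term built from the binary symbol $f$ and the leaves $a,b$. Its *shape* is obtained by replacing $b$ with $a$.

**Definition 6 (tests).** Let $M:\mathsf S$ be a simple term with no free variables other than $\iota$ and $f$. The normal forms of $M\,\mathsf L\,a\,b$ and $M\,\mathsf R\,a\,b$ are trees, denoted by $M_{\mathsf L}$ and $M_{\mathsf R}$. We call $M$ a *test* if they have the same shape. The test *holds* if they are equal. Both notions are invariant under conversion. We put
$$M\wedge N=\lambda sxy.\,f\,(M\,s\,x\,y)\,(N\,s\,x\,y),$$
$$M\vee N=\delta q{=}N.\ \lambda sxy.\,M\,s\,(q\,\mathsf L\,x\,y)\,(q\,\mathsf R\,x\,y).$$

**Definition 7 (words and quantifiers).** Fix an alphabet $\Sigma$ and code its letters by distinct blocks of $k\ge1$ bits. We identify a word whose code is $c_1\dots c_j$ with the term
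$$\lambda xyz.\,f\,z_1\,(f\,z_2\,(\cdots(f\,z_j\,z)))\ :\ \mathsf W,$$
where $z_i$ is $x$ if $c_i=0$ and $y$ otherwise. The empty word is $\varepsilon$. Put
$$U\cdot V=\lambda xyz.\,U\,x\,y\,(V\,x\,y\,z),\qquad [U=V]=\lambda sxy.\,s\,(U\,x\,y\,x)\,(V\,x\,y\,x).$$

Fix $r\ge2$, $t=r-2$, $m\ge1$ and $K=\exp_t(m)$. With $p:\mathsf W\to\mathsf S$ and $G=\lambda w.\bigvee_{\sigma\in\Sigma}p\,(\sigma\cdot w)$, put
$$\exists^{K+e}w.M=\mathrm{It}_{0,e}\bigl(p.G,\ \mathrm{It}_{t,m}(p.G,\lambda w.M)\bigr)\ \varepsilon.$$

Since $\mathsf W\to\mathsf S$ has order 2, all these constructions stay within order $r$.

**Theorem 5 (the logic of tests).**

1. *(conjunction)* If $M$ and $N$ are tests, then $M\wedge N$ is a test, which holds iff both hold.
2. *(disjunction)* If $M$ and $N$ are tests, then $M\vee N$ is a test, which holds iff at least one holds.
3. *(equality)* If $u$ and $v$ are words of equal length, then $[u=v]$ is a test, which holds iff $u=v$.
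4. *(quantification)* If $M[u/w]$ is a test for every $u\in\Sigma^{K+e}$, then $\exists^{K+e}w.M$ is a test, which holds iff one of them holds.

*Proof.* Clause (1). The two trees are $f\,M_{\mathsf L}\,N_{\mathsf L}$ and $f\,M_{\mathsf R}\,N_{\mathsf R}$.

Clause (2). The two trees are $M_{\mathsf L}\theta$ and $M_{\mathsf R}\theta$, where $\theta$ simultaneously replaces $a$ by $N_{\mathsf L}$ and $b$ by $N_{\mathsf R}$. They have the same shape because $M$ and $N$ are tests.

- If $M$ holds, they are equal.
- If $N$ holds, then $\theta$ replaces every leaf by the same tree. They are again equal, since $M_{\mathsf L}$ and $M_{\mathsf R}$ have the same shape.
- If neither holds, some position carries $a$ in one of $M_{\mathsf L},M_{\mathsf R}$ and $b$ in the other. After substitution it carries the distinct trees $N_{\mathsf L}$ and $N_{\mathsf R}$.

Clause (3). The two trees are combs of equal length that spell the codes of $u$ and $v$.

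Clause (4). Let $i\le K+e$ and $|v|=K+e-i$. By induction on $i$, using Clause (2), the term $G^i(\lambda w.M)\,v$ is a test, which holds iff $M[uv/w]$ holds for some $u\in\Sigma^i$. Take $i=K+e$ and apply Theorem 3(2). ∎

The disjunction plays the role of the commutator in Lohrey's [2006] treatment of compressed words in free groups. Evaluating quantifiers by iteration goes back to Statman [1979] and Mairson [1992]. The recursion for reachability below is Savitch's [1970].

**Theorem 6 (the complexity of conversion).**

1. *(lower bound)* For $r\ge2$, conversion of simple terms of type $o$ and order at most $r$ in $E_0$ is $(r-2)$-EXPSPACE-hard.
2. *(upper bound)* For $r\ge1$, conversion of λδ-terms having an arity and order at most $r$, in any given environment, is in $(r-1)$-EXPSPACE.

*Proof.* Clause (1). Let $t=r-2$. Take a deterministic one-tape machine for a language in $t$-EXPSPACE. On an input $I$ of length $\ell$, it stays within $K=\exp_t(m)\ge\ell$ cells, including the input, where $m\ge1$ is polynomial in $\ell$. We assume that it blanks its tape before entering the accepting state $q_{\rm acc}$.

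Run it on a circular tape of $K+\ell+2$ cells, which does not change its behaviour. Let $\Sigma$ consist of the states and the tape symbols. A configuration is written as the state followed by the tape read rightwards from the head. It has length $K+\ell+3$.

Write a configuration as $q\,\sigma\,z\,\pi$, with tape symbols $\sigma,\pi$ and $|z|=K+\ell$. If the machine writes $\sigma'$ and enters $q'$, the successor is
$$\mathrm{next}_{q,\sigma,\pi}(z)=\begin{cases}q'\cdot z\cdot\pi\cdot\sigma'&\text{for a right move,}\\ q'\cdot\pi\cdot\sigma'\cdot z&\text{for a left move.}\end{cases}$$

With $p:\mathsf W\to\mathsf W\to\mathsf S$, which has order 2, define
$$X=\lambda uv.\ [u=v]\vee\exists^{K+\ell}z.\bigvee_{q,\sigma,\pi}\bigl([u=q\cdot\sigma\cdot z\cdot\pi]\wedge[v=\mathrm{next}_{q,\sigma,\pi}(z)]\bigr),$$
$$H=\lambda uv.\ \exists^{K+\ell+3}w.\,(p\,u\,w\wedge p\,w\,v).$$
The disjunction ranges over the triples for which a move is defined.

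Let $u,v$ have length $K+\ell+3$. Every equation above then compares words of equal length. By Theorem 5 and induction on $i$, the term $H^i(X)\,u\,v$ is a test, which holds iff $v$ is reachable from $u$ in at most $2^i$ moves.

For positive integers $c$ and $m$, induction on $t$ gives $\exp_t(cm)\ge c\exp_t(m)$. Hence
$$\exp_t(5km)\ge5kK\ge k(K+\ell+3).$$
There are at most $2^{k(K+\ell+3)}$ words of this length, so $\mathrm{Reach}=\mathrm{It}_{t,5km}(p.H,X)$ expresses reachability in any number of moves.

Let $\square$ be the blank. The term $Z=\mathrm{It}_{t,m}(w.\,\square\cdot w,\ \varepsilon)$ converts to $\square^K$. With $q_0$ the initial state, put
$$M=\mathrm{Reach}\ (q_0\cdot I\cdot\square^2\cdot Z)\ (q_{\rm acc}\cdot\square^{\ell+2}\cdot Z).$$

The machine accepts $I$ iff $M\,\mathsf L\,a\,b\Leftrightarrow M\,\mathsf R\,a\,b$. Both terms have order at most $r$. They are built by a fixed number of polynomial-time constructions.

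Clause (2). Given $T$ in $E$, prefix it with the relevant abbreviations of $E$. Then replace every $\langle W\rangle U$ by $U$ and every $\delta x{=}V.U$ by $(\lambda x.U)\,V$. With arities as simple types, the result $T^\circ$ is a plain term of linear size and rank at most $r+1$.

Let $T^\flat$ be obtained from $T$ by erasing the items $\langle W\rangle$ and eliminating all abbreviations, local and global, by substitution. Then $T^\circ$ β-reduces to $T^\flat$. A β-step on $T$ induces zero or more β-steps on $T^\flat$, and the other four steps leave $T^\flat$ unchanged.

By Theorem 4(1), $T$ has a normal form $U$. It contains no abbreviation, abbreviated variable, item $\langle W\rangle$ or β-redex. So $U^\flat=U$, and $U$ is also the β-normal form of $T^\circ$. By confluence of both calculi,
$$E\vdash T_1\Leftrightarrow T_2\quad\text{iff}\quad T_1^\circ=_\beta T_2^\circ.$$

Apply Theorem 2(1) $r-1$ times to both sides. For an input of length $n$, this gives terms of rank at most 2 and length $\exp_{r-1}(n^{O(1)})$. Theorem 2(2) compares them in space polynomial in that length. ∎

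### 3.5 Results on Type Inference

**Theorem 7 (the complexity of type inference).**

1. *(typability criterion)* Let $T$ have an arity in $E$. Then $T$ is typable iff the following conversions hold, each in the environment of the part concerned:
   - $\mathrm{st}(U)\Leftrightarrow\lambda y{:}\mathrm{st}(V).\,\mathrm{st}(U)\,y$, for every part $U\,V$ and a fresh $y$;
   - $\mathrm{st}(U)\Leftrightarrow W$, for every part $\langle W\rangle U$.
2. *(upper bound)* For $r\ge1$, $\mathrm{INF}_r$ is in $(r-1)$-EXPSPACE. A type of a typable term is computable in polynomial time.
3. *(lower bound)* For $r\ge2$, $\mathrm{INF}_r$ is $(r-2)$-EXPSPACE-hard, even in one fixed environment.

*Proof.* Clause (1). Suppose that $T$ is typable. For a part $U\,V$, Theorem 1(2,3,6) gives $\mathrm{st}(U)\Leftrightarrow\lambda y{:}W.X$ and $\mathrm{st}(V)\Leftrightarrow W$. So both sides of the required conversion convert to $\lambda y{:}W.X$. The same clauses give the conversion for $\langle W\rangle U$.

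Conversely, we show that every part is typable. We treat the entries from left to right and then $T$, taking subterms before the terms containing them, and the term of a binder before its scope. For sorts, variables and binders, the typing rules apply directly.

For $U\,V$, the two sides of the conversion have a common reduct. It has the form $\lambda y{:}W.X$, where $W$ is a reduct of $\mathrm{st}(V)$. By Theorem 1(4,6), we have $U:\lambda y{:}W.X$ and $V:W$, so $U\,V$ is typable. For $\langle W\rangle U$, the conversion rule gives $U:W$, and the annotation rule applies.

Clause (2). The computation of a static type passes through at most $n$ abbreviations, since each abbreviated term ends before the occurrence referring to it. Each contributes at most $n$ nodes. So static types have size $O(n^2)$ and are computable in polynomial time.

The operation $\mathrm{st}$ preserves the arity and introduces no new arities. Clause (1) therefore reduces $\mathrm{INF}_r$ to at most $n$ conversions of polynomial size and order at most $r$. Apply Theorem 6(2). If all the conversions hold, $\mathrm{st}(T)$ is a type of $T$.

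Clause (3). Extend $E_0$ by a declaration $P:\lambda y{:}\iota.{*0}$. Given simple terms $M_1,M_2$ of type $o$, take
$$T=\lambda u{:}P\,M_1.\ (\lambda v{:}P\,M_2.\,v)\ u.$$
Both $P\,M_i$ are typable by Theorem 3(1). By Theorem 1(2,3) and the conversion rule, $T$ is typable iff $P\,M_1\Leftrightarrow P\,M_2$. By confluence, this holds iff $M_1\Leftrightarrow M_2$. The new parts have order at most 1, so Theorem 6(1) applies. ∎

The last passage from conversion to typing is standard, and also appears in [Sokolov and Kuklev 2026].

## 4. Conclusions and Future Work

Theorem 4 replaces strong normalization by a bound that is optimal up to the constant at the top of the tower. It needs only an arity and does not depend on $g$.

Theorem 7 shows that the space needed for type inference grows by one exponential per order, up to an offset of one. In particular, by the space hierarchy theorem, $\mathrm{INF}_{r+2}$ has no polynomial-time reduction to $\mathrm{INF}_r$ for any $r\ge1$. Unlike Guidi's proofs, ours have not been machine-checked.

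### 4.1 Open Issues

We have not proved completeness at a fixed order: one exponential separates the two bounds of Theorem 7. We conjecture that $\mathrm{INF}_r$ is $(r-2)$-EXPSPACE-complete for every $r\ge2$.

A polynomial-time algorithm in Theorem 2(2) would already lower the upper bound to $(r-1)$-EXPTIME. It would also decide equality of non-linear straight-line tree grammars in polynomial time. For that problem we know no bound better than PSPACE [Busatto et al. 2008].

## A. Consequences for λ→ and λP

Here the order of a term is the largest order of the type of a subterm, as in [Terui 2012]. In λP we first erase the dependencies.

**Theorem 8 (fixed order in λ→ and λP).** Let $s\ge3$.

1. *(conversion)* β-conversion in λ→ at order $s$ is $(s-3)$-EXPSPACE-hard and belongs to $(s-2)$-EXPSPACE. The hardness also holds for βη-conversion.
2. *(dependent types)* Typability in λP at order $s$ is $(s-3)$-EXPSPACE-hard.
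3. *(separation from evaluation)* For $s\ge5$, conversion in λ→ at order $s$ has no polynomial-time reduction to the evaluation of boolean terms of order $s$.

*Proof.* Clause (1). Take the terms of Theorem 6(1) with $r=s-1$, and turn their abbreviations into β-redexes. This raises the order by at most one and preserves the normal forms. These are trees, so η makes no difference. For the upper bound, a term of order $s$ has rank at most $s$. Apply Theorem 2(1) $s-2$ times, and then Theorem 2(2).

Clause (2). Use these terms in the proof of Theorem 7(3), with $P:\iota\to *$ and with arrows read as products.

Clause (3). By Terui's theorem, recalled in Subsection 1.1, boolean evaluation at order $s$ is in $\lfloor(s-2)/2\rfloor$-EXPSPACE. For $s\ge5$ this index is smaller than $s-3$. Clause (1) and the space hierarchy theorem exclude the reduction. ∎
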